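\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newcommand{\jbk}[1]{\left\langle {#1} \right\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\GO}{\Omega}
\newcommand{\GG}{\Gamma}
\newcommand{\GD}{\Delta}
\newcommand{\Gg}{\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

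\numberwithin{equation}{section}

\begin{document}

\title{The strong Eshelby conjecture for pure strains and a characterization of ellipsoids by equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong Eshelby conjecture asserts that an inclusion in an isotropic elastic solid is an ellipsoid if the strain inside it is uniform for a single eigenstress. In three dimensions, the case left open is that of an eigenstress with a double eigenvalue. We prove the conjecture for Lipschitz inclusions which do not rotate. The result holds for every eigenstress if the solid is incompressible, and for every eigenstress outside an explicit cone of definite matrices otherwise. The proof lifts the inclusion to a conductor in $\Rbb^5$ and rests on a new sharp inequality for equilibrium measures, valid in all dimensions $d\ge3$, whose equality cases are exactly the ellipsoids. The same inequality shows that ellipsoids are the only rigid bodies attaining Weinberger's bound on the mean mobility in terms of the capacity.
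\end{abstract}

\tableofcontents

\section{Introduction and statements of results}\label{sec:intro}

We study the shape of an elastic inclusion inside which one single field is uniform. Eom, Fukushima, Ji, Kang, Li and Sakaguchi \cite{EFJKLS} recently proved that a conducting inclusion with a highly conducting interface is an ellipsoid if it is neutral to all uniform fields. Neutrality makes the fields inside the inclusion uniform, so their theorem belongs to the family of results which recognize ellipsoids from the uniformity of interior fields. In conductivity one field is not enough for such a conclusion in three dimensions, whether the bonding is imperfect \cite{BM} or perfect \cite{Liu}. In elasticity one field is expected to be enough. This is the strong Eshelby conjecture.

Let $\GO\subset\Rbb^3$ be a bounded Lipschitz domain in an isotropic solid with shear modulus $G>0$ and Poisson's ratio $\nu\in(-1,1/2]$. Let $B$ be a constant symmetric matrix, called the eigenstress. The displacement $u$ is the solution, vanishing at infinity, of
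\beq\label{Lame}
G\GD u+\frac{G}{1-2\nu}\nabla\Div u=\Div(B\chi_\GO)\quad\text{in }\Rbb^3 .
\eeq
In the incompressible case $\nu=1/2$, this is understood as the Stokes system
\[
G\GD u-\nabla p=\Div(B\chi_\GO),\qquad \Div u=0 .
\]
We always assume that $u\not\equiv0$. This means that $B\neq0$ and, if $\nu=1/2$, that $B$ is not a multiple of the identity.

Eshelby \cite{Esh57} showed that the strain is constant in $\GO$ if $\GO$ is an ellipsoid, and conjectured the converse \cite{Esh61}. In the weak conjecture the strain is assumed to be constant for all $B$, and in the strong conjecture for a single $B$. The planar case goes back to Sendeckyj \cite{Sen}. The weak conjecture in three dimensions was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}. The strong conjecture is known when the eigenvalues of $B$ are all equal or all distinct; see Ammari, Capdeboscq, Kang, Lee, Milton and Zribi \cite{ACKLMZ}. It has remained open when exactly two eigenvalues coincide, as happens under uniaxial tension or extension. We refer to \cite{YHW} for results in this case under additional constraints.

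If the strain is constant in $\GO$, then so is $\nabla u$. We say that $u$ is a \emph{pure strain} in $\GO$ if $\nabla u$ is constant and symmetric there, that is, if the inclusion is strained uniformly and does not rotate. We call $B$ \emph{exceptional} if $\nu<1/2$ and the eigenvalues of $B$ are $b_1,b_1,b_3$ with
\beq\label{exceptional}
b_1\ne0,\qquad b_3/b_1>3-4\nu .
\eeq
Our main result is the following.

\begin{theo}\label{thm:Eshelby}
Let $\GO\subset\Rbb^3$ be a bounded Lipschitz domain. If $u$ is a pure strain in $\GO$ for a single eigenstress $B$ which is not exceptional, then $\GO$ is an ellipsoid.
\end{theo}

No convexity or topological condition is imposed on $\GO$. Exceptional matrices are definite, so the theorem covers all traceless and all uniaxial eigenstresses. In an incompressible medium there is no exceptional matrix. In particular, we obtain the following result for an inhomogeneity under a single remote loading.

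\begin{coro}\label{cor:inhom}
Suppose that $\GO$ is filled with an isotropic material whose shear modulus $G_1$ differs from $G$, and that the two materials have the same bulk modulus or are both incompressible. Let $E_0$ be a symmetric matrix which is not a multiple of the identity, and traceless in the incompressible case. If the displacement which behaves like $E_0x$ at infinity is a pure strain in $\GO$, then $\GO$ is an ellipsoid.
\end{coro}

Theorem \ref{thm:Eshelby} falls short of the full conjecture in two respects: we do not remove the hypothesis on the rotation, and we do not treat exceptional eigenstresses. The hypothesis on the rotation follows from uniformity of the strain if $\GO$ has a mirror plane perpendicular to the axis of $B$, or a rotational symmetry of any order about a line parallel to that axis (Remark \ref{rem:rotation}). The exceptional cone contains infinitely many rays on which the ball is not even infinitesimally rigid, and the incompressible problem is the limit of the corresponding problems (Remark \ref{rem:kernel}).

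The proof depends on an inequality in potential theory. For $d\ge3$ let
\[
\GG(x)=\frac{1}{(d-2)\omega_d|x|^{d-2}},\qquad \omega_d=|\Sbb^{d-1}|,
\]
so that $-\GD\GG=\delta$. By an \emph{equilibrium measure} we mean a nonzero positive measure $\mu$ with compact support whose potential $\phi=\GG*\mu$ satisfies
\beq\label{equil}
\phi\le1\ \text{ in }\Rbb^d,\qquad \phi=1\quad\mu\text{-almost everywhere}.
\eeq
If $\mu$ is not carried by a hyperplane and $\bar x$ is its centroid, then the matrix $\Sigma=\int(x-\bar x)\otimes(x-\bar x)\,d\mu$ is positive-definite, and we set
\[
\Ical(\mu)=\iint\jbk{\Sigma^{-1}(x-\xi),x-\xi}\GG(x-\xi)\,d\mu(x)\,d\mu(\xi).
\]

\begin{theo}\label{thm:ineq}
Let $\mu$ be an equilibrium measure in $\Rbb^d$, $d\ge3$, which is not carried by a hyperplane. Then
\beq\label{mainineq}
\Ical(\mu)\le4 .
\eeq
Equality holds if and only if $\mu$ is the equilibrium measure of an ellipsoid.
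\end{theo}

Let us explain how the two theorems are related. Let $N$ and $H$ be the Newtonian and biharmonic potentials of $\GO$, and let $B=\operatorname{diag}(b_1,b_1,b_3)$ with $b_1\ne b_3$. After a translation, the hypothesis of Theorem \ref{thm:Eshelby} says that
\beq\label{twocond}
\p_3N=ax_3\quad\text{and}\quad \p_3^2H-\Gg N\ \text{ is a quadratic polynomial}\qquad\text{in }\GO,
\eeq
where $a$ is a constant and
\beq\label{gamma}
\Gg=\frac{(1-2\nu)b_1}{b_3-b_1}.
\eeq
The matrix $B$ is exceptional precisely when $0<\Gg<1/2$. Unlike in the cases solved earlier, \eqref{twocond} does not directly give that $N$ is quadratic in $\GO$, and its first condition alone has non-ellipsoidal solutions \cite{Liu}. We show that the first condition makes $\p_3N/(ax_3)$ the equilibrium potential of a body of revolution in $\Rbb^5$. If $\Gg\le0$, the second condition then gives $\Ical(\mu)\ge4$ for the equilibrium measure $\mu$ of this body.

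Theorem \ref{thm:ineq} also characterizes ellipsoids among rigid bodies. Put $\kappa=1/(2(1-\nu))$ and let
\beq\label{Kelvin}
\mathbf K(x)=\frac{\GG(x)}{G}\Big(\big(1-\tfrac\kappa2\big)\operatorname{Id}+\frac\kappa2\,\frac{x\otimes x}{|x|^2}\Big),\qquad x\in\Rbb^3,
\eeq
be the Kelvin matrix, which is the Stokeslet if $\nu=1/2$. The mobility matrix $M$ of a rigid body $\GO$ is the inverse of its translational resistance matrix. By the complementary energy principle,
\beq\label{mobility}
\jbk{MF,F}=\min\jbk{\mathbf f,\mathbf K*\mathbf f},
\eeq
where the minimum is taken over $\mathbf f\in H^{-1}(\Rbb^3)^3$ supported in $\overline\GO$ with total force $F$. Let $\Capa(\GO)$ be the mass of the equilibrium measure of $\overline\GO$, which is $4\pi R$ for a ball of radius $R$.

\begin{theo}\label{thm:mobility}
Let $\GO\subset\Rbb^3$ be a bounded Lipschitz domain such that $\Rbb^3\setminus\overline\GO$ is connected. Then
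\beq\label{Weinberger}
\tr M\le\frac{3-\kappa}{G\Capa(\GO)},
\eeq
and equality holds if and only if $\GO$ is an ellipsoid.
\end{theo}

For Stokes flow the bound \eqref{Weinberger} goes back to Weinberger \cite{Wein}, and the corresponding equality is used as an approximation for particles of arbitrary shape \cite{HD}. The new assertion is that only ellipsoids attain it.

Several ingredients of the proofs have classical sources. Trial functions built on a prescribed family of level surfaces were used systematically by P\'olya and Szeg\H{o} \cite{PS}. On each level set we use a form of the Hashin--Shtrikman trace bound, whose equality case was the key to \cite{KM}; see also \cite{CS} for its endpoint version. The passage to two more dimensions is Weinstein's correspondence principle \cite{Weinstein}. Lemma \ref{lem:chord} is an integrated form of Brunn's characterization of ellipsoids by the midpoints of parallel chords. It contains the theorem of Dive \cite{Dive} and Nikliborc \cite{Nik} (see also \cite{DF}) on domains with a quadratic Newtonian potential.

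The rest of the paper is arranged as follows. Section \ref{sec:basic} gathers the facts on potentials that we need. Section \ref{sec:ellipsoid} verifies the equality in \eqref{mainineq} for ellipsoids. Theorem \ref{thm:ineq} is proved in Section \ref{sec:ineq}, Theorem \ref{thm:Eshelby} and Corollary \ref{cor:inhom} in Section \ref{sec:Eshelby}, and Theorem \ref{thm:mobility} in Section \ref{sec:mobility}.

\section{Basic facts on potentials}\label{sec:basic}

For a bounded open set $D\subset\Rbb^d$ we write $N_D=-\GG*\chi_D$. Then $N_D\in C^1\cap H^2_{\rm loc}$ and $\GD N_D=\chi_D$. For the inclusion $\GO\subset\Rbb^3$ we write
\[
N=N_\GO,\qquad H(x)=-\frac1{8\pi}\int_\GO|x-\xi|\,d\xi ,
\]
so that $\GD H=N$. Substitution shows that the solution of \eqref{Lame} is given, for all $\nu\in(-1,1/2]$, by
\beq\label{rep}
Gu=B\nabla N-\kappa\nabla(B:\nabla^2H).
\eeq
If $B=\operatorname{diag}(b_1,b_2,b_3)$, it follows that
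\beq\label{curl}
G(\p_iu_j-\p_ju_i)=(b_j-b_i)\,\p_i\p_jN .
\eeq
If moreover $b_1=b_2\ne b_3$, then $(1-\kappa)/\kappa=1-2\nu$ and \eqref{gamma} give
\beq\label{rep2}
Gu=(b_3-b_1)\big[(\p_3N)e_3-\kappa\nabla(\p_3^2H-\Gg N)\big].
\eeq

We use two standard results.

\begin{itemize}
\item (Energy identity; see \cite{Landkof}.) Let $\mu$ be an equilibrium measure with potential $\phi$. Then $\phi$ is lower semicontinuous and quasi-continuous, and $\nabla\phi\in L^2$. If $q$ is a polynomial and $\sigma=q\mu$, then
\beq\label{energy}
\int\nabla(\GG*\sigma)\cdot\nabla\zeta\,dx=\int\zeta\,d\sigma
\eeq
for every quasi-continuous $\zeta\in H^1_{\rm loc}$ which has $\nabla\zeta\in L^2$ and tends to zero at infinity.

\item (Lipschitz domains; see \cite{Dahlberg,Verchota}.) Let $n$ be the outward unit normal to $\p\GO$ and let $S$ be the single layer potential with kernel $\GG$ and density $\varphi\in L^2(\p\GO)$. The nontangential maximal functions of $\nabla S$ from both sides belong to $L^2(\p\GO)$, and the exterior limit of $\nabla S$ minus the interior limit equals $-\varphi n$ almost everywhere. A harmonic function in a bounded Lipschitz domain is nonnegative if its nontangential maximal function is in $L^2$ and its nontangential limits are nonnegative almost everywhere.
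\end{itemize}

The next lemma is used both for $\GO$ and for level sets of equilibrium potentials.

\begin{lemm}\label{lem:chord}
Let $D\subset\Rbb^d$ be a nonempty bounded open set with centroid at the origin, and let $J=\int_Dx\otimes x\,dx$. Let $w$ be a continuous even function on $\Sbb^{d-1}$, positive almost everywhere, with mean value $\bar w$. Put
\[
F(x)=\frac1{\omega_d}\int_Dw\Big(\frac{x-\xi}{|x-\xi|}\Big)\frac{x-\xi}{|x-\xi|^d}\,d\xi ,
\]
so that $F=\nabla N_D$ if $w=1$. Then
\beq\label{chord}
\int_D\jbk{J^{-1}x,F(x)}dx\le\bar w .
\eeq
If $F$ coincides in $D$ with an affine map, then $D$ is an ellipsoid up to a null set.
\end{lemm}

\begin{proof}
Let $A=J^{-1}$. Symmetrizing in $x$ and $\xi$ and using polar coordinates, we write the left-hand side of \eqref{chord} as
\beq\label{polar}
\frac1{2\omega_d}\int_{\Sbb^{d-1}}w(\theta)\jbk{A\theta,\theta}\Lambda(\theta)\,d\theta,\qquad
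\Lambda(\theta)=\int_D\int_0^\infty\chi_D(x+r\theta)\,r\,dr\,dx .
\eeq
Fix $\theta$. Parametrize each line parallel to $\theta$ by the arclength $t$ measured from the hyperplane $\jbk{Ax,\theta}=0$. Let $S\subset\Rbb$ be the section of $D$ by the line, let $L=|S|$, and let $s(t)=\int_S\sgn(t-t')\,dt'$. The line contributes to $\Lambda(\theta)$ the amount
\[
\frac12\iint_{S\times S}|t-t'|\,dt\,dt'=\int_St\,s(t)\,dt .
\]
The function $s$ increases from $-L$ to $L$ with $s'=2\chi_S$. Hence
\[
\int_Ss^2\,dt=\frac{L^3}{3}\le4\int_St^2\,dt,
\]
with equality only if $S=(-L/2,L/2)$ up to a null set. By the Cauchy--Schwarz inequality, $\int_Sts\,dt\le2\int_St^2\,dt$. On the line we have $\jbk{Ax,\theta}=t\jbk{A\theta,\theta}$, and $\int_D\jbk{Ax,\theta}^2dx=\jbk{A\theta,\theta}$. Integrating over the lines, we obtain $\Lambda(\theta)\le2/\jbk{A\theta,\theta}$. This proves \eqref{chord}.

Suppose that $F$ is affine in $D$. Then the left-hand side of \eqref{chord} equals $\tr\nabla F$. The divergence of $w(x/|x|)x/|x|^d$ is $\omega_d\bar w\,\delta$, so $\tr\nabla F=\bar w$ and equality holds in \eqref{chord}. Thus, for almost every $\theta$, almost every section parallel to $\theta$ is, up to a null set, an interval centered on the hyperplane $\jbk{Ax,\theta}=0$. In particular $\chi_D\in L^1$ is invariant under the reflection in this hyperplane which preserves $\jbk{Ax,x}$. These reflections generate a dense subgroup of the orthogonal group of $A$, so $\chi_D$ is a function of $\jbk{Ax,x}$. Since almost all sections are intervals, $D=\{\jbk{Ax,x}<c\}$ up to a null set.
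\end{proof}

\section{The equality for ellipsoids}\label{sec:ellipsoid}

Let $\mu$ be an equilibrium measure which is not carried by a hyperplane and has its centroid at the origin. Define
\beq\label{defZ}
Z(x)=\int(x-\xi)\,\GG(x-\xi)\,d\mu(\xi).
\eeq
The part of this integral over $|x-\xi|<r$ is at most $r\phi(x)\le r$ in absolute value, so $Z$ is continuous in $\Rbb^d$. Since $\Div(x\GG)=2\GG$, and by symmetrization,
\beq\label{Zprop}
\Div Z=2\phi,\qquad \Ical(\mu)=2\int\jbk{\Sigma^{-1}x,Z(x)}d\mu(x).
\eeq
For every affine map $L$ we have
\beq\label{affine}
\int\jbk{\Sigma^{-1}x,L(x)}d\mu(x)=\Div L .
\eeq
These formulas yield the following criterion.

\begin{lemm}\label{lem:criterion}
Let $O$ be an open set such that $\supp\mu\subset\overline O$ and $\phi=1$ in $O$. If $Z$ coincides in $O$ with an affine map, then $\Ical(\mu)=4$.
\end{lemm}

Let $E=\{q<1\}$ be an ellipsoid, where $q(x)=\jbk{Cx,x}$. Consider the measure $c\,\delta(1-q)$ on $\p E$, which is a multiple of the image of the surface measure of $\Sbb^{d-1}$ under $C^{-1/2}$. The following proposition is classical, and we give its short proof.

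\begin{prop}\label{prop:ellipsoid}
For a suitable $c>0$, the measure $\mu_E=c\,\delta(1-q)$ is an equilibrium measure with $\{\phi=1\}=\overline E$. The field $Z$ is linear in $E$, and $\Ical(\mu_E)=4$.
\end{prop}

\begin{proof}
For $x\in E$ and $\theta\in\Sbb^{d-1}$, let $r_-<0<r_+$ be the roots of $q(x+r\theta)=1$. At both roots $|\p_rq|=q(\theta)(r_+-r_-)$, and $r_++r_-=-2\jbk{Cx,\theta}/q(\theta)$. Replacing $\theta$ by $-\theta$ interchanges $r_+$ and $-r_-$. With $c'=c/((d-2)\omega_d)$, polar coordinates centered at $x$ give
\begin{align*}
\phi(x)&=c'\int_{\Sbb^{d-1}}\frac{r_+\,d\theta}{q(\theta)(r_+-r_-)}=\frac{c'}2\int_{\Sbb^{d-1}}\frac{d\theta}{q(\theta)},\\
Z(x)&=-c'\int_{\Sbb^{d-1}}\frac{r_+^2\,\theta\,d\theta}{q(\theta)(r_+-r_-)}=c'\int_{\Sbb^{d-1}}\frac{\jbk{Cx,\theta}\theta}{q(\theta)^2}\,d\theta .
\end{align*}
Choose $c$ so that $\phi=1$ in $E$. The function $\phi$ is continuous, and $\phi<1$ outside $\overline E$ by the maximum principle. Lemma \ref{lem:criterion} completes the proof.
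\end{proof}

\begin{rema}\label{rem:kernel}
Displace the unit sphere in $\Rbb^3$ along its normal with velocity $p=\operatorname{Re}(x_1+ix_2)^k$, where $k\ge3$. Inside the ball, the first variations of $N$ and $H$ are
\[
\dot N=-\frac{p}{2k+1},\qquad \dot H=-\frac{|x|^2p}{2(2k+1)(2k+3)}+\text{const.}\,p .
\]
Hence $\p_3\dot N=0$ and $\p_3^2\dot H=\dot N/(2k+3)$. So \eqref{twocond} is preserved to first order when $\Gg=1/(2k+3)$, although the perturbation is not ellipsoidal. These values lie in the exceptional range and converge to the incompressible value $\Gg=0$.
\end{rema}

\section{Proof of Theorem \ref{thm:ineq}}\label{sec:ineq}

Choose coordinates in which the centroid of $\mu$ is the origin and $\Sigma=\operatorname{diag}(m_1,\dots,m_d)$. For $0<t\le1$ put
\[
U_t=\{\phi>t\},\qquad \lambda(t)=2\int_t^1|U_s|\,ds .
\]
For $t<1$ the set $U_t$ is open, bounded and nonempty. The first lemma says that the second moments of the flux through the level surfaces of $\phi$ evolve in the same way as for confocal ellipsoids.

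\begin{lemm}\label{lem:confocal}
For every bounded piecewise continuous function $\psi\ge0$ on $[0,1]$,
\beq\label{confocal}
\int_{\Rbb^d}x_j^2\,\psi(\phi)|\nabla\phi|^2dx=\int_0^1\psi(t)\big(m_j+\lambda(t)\big)\,dt .
\eeq
\end{lemm}

\begin{proof}
By monotone convergence we may assume that $\psi$ vanishes near $0$. Let $\psi_1(t)=\int_0^t\psi$ and $\psi_2(t)=\int_0^t\psi_1$. The function $\zeta=x_j^2\psi_1(\phi)$ has compact support, and it equals $x_j^2\psi_1(1)$ $\mu$-almost everywhere. So \eqref{energy} with $\sigma=\mu$ gives
\[
\int x_j^2\psi(\phi)|\nabla\phi|^2dx+2\int x_j\,\p_j\big(\psi_2(\phi)\big)\,dx=m_j\psi_1(1).
\]
The second term on the left equals
\[
-2\int\psi_2(\phi)\,dx=-2\int_0^1\psi_1(t)|U_t|\,dt=-\int_0^1\psi(t)\lambda(t)\,dt,
\]
which proves \eqref{confocal}.
\end{proof}

Define
\[
g_j(t)=\int_0^t\frac{ds}{m_j+\lambda(s)},\qquad g=g_1+\dots+g_d ,
\]
and, for $0<t\le1$, define the vector field $X^t$ by
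\[
X^t_j(x)=x_j\,g_j\big(\min\{\phi(x),t\}\big),\qquad j=1,\dots,d .
\]
At infinity $\phi$ is comparable to $|x|^{2-d}$, so $\lambda(t)$ is comparable to $t^{-2/(d-2)}$ as $t\to0$. It follows that $g_j(\phi)=O(|x|^{-d})$, $X^t=O(|x|^{1-d})$ and $\nabla X^t=O(|x|^{-d})$.

With $v=g_j(\min\{\phi,t\})$ we have
\[
|\nabla(x_jv)|^2=x_j^2|\nabla v|^2+\p_j(x_jv^2),
\]
and the last term has integral zero. Lemma \ref{lem:confocal} with $\psi=(g_j')^2\chi_{(0,t)}$ therefore yields
\beq\label{Xenergy}
\int_{\Rbb^d}|\nabla X^t_j|^2dx=\int_0^tg_j'(s)^2\big(m_j+\lambda(s)\big)\,ds=g_j(t).
\eeq
We use this identity twice.

\medskip
\noindent\textit{Step 1: a lower bound for the energy of $x_j\mu$.} Let
\[
\mathcal E_j=\iint x_j\,\xi_j\,\GG(x-\xi)\,d\mu(x)\,d\mu(\xi)=\int_{\Rbb^d}|\nabla\GG*(x_j\mu)|^2dx .
\]
We have $X^1_j=x_jg_j(1)$ $\mu$-almost everywhere. By \eqref{energy}, the Cauchy--Schwarz inequality and \eqref{Xenergy},
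\[
m_jg_j(1)=\int\nabla\GG*(x_j\mu)\cdot\nabla X^1_j\,dx\le\mathcal E_j^{1/2}g_j(1)^{1/2}.
\]
Hence
\beq\label{step1}
\frac{\mathcal E_j}{m_j}\ge m_jg_j(1)=1-\int_0^1\lambda(t)g_j'(t)\,dt .
\eeq

\medskip
\noindent\textit{Step 2: a trace bound on each level set.} Let $0<t<1$. By \eqref{Xenergy} and Plancherel's theorem,
\beq\label{divcurl}
g(t)=\int_{\Rbb^d}|\nabla X^t|^2dx=\int_{\Rbb^d}(\Div X^t)^2dx+\sum_{i<j}\int_{\Rbb^d}(\p_iX^t_j-\p_jX^t_i)^2dx .
\eeq
In $U_t$ the field $X^t$ is linear, with $\Div X^t=g(t)$. So the right-hand side is at least $|U_t|g(t)^2$, and
\beq\label{step2}
|U_t|\,g(t)\le1 .
\eeq

\medskip
\noindent\textit{Step 3: the inequality.} Expanding the quadratic form in the definition of $\Ical(\mu)$ and using \eqref{equil}, we find
\[
\Ical(\mu)=2\int\jbk{\Sigma^{-1}x,x}\phi\,d\mu-2\sum_{j=1}^d\frac{\mathcal E_j}{m_j}=2d-2\sum_{j=1}^d\frac{\mathcal E_j}{m_j}.
\]
By \eqref{step1}, Fubini's theorem and \eqref{step2},
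\beq\label{chain}
\Ical(\mu)\le2\int_0^1\lambda(t)g'(t)\,dt=4\int_0^1|U_t|\,g(t)\,dt\le4 .
\eeq

\medskip
\noindent\textit{Step 4: the case of equality.} Ellipsoids give equality by Proposition \ref{prop:ellipsoid}. Conversely, suppose that $\Ical(\mu)=4$. By \eqref{chain}, equality holds in \eqref{step2} for almost every $t\in(0,1)$. Fix such a $t$. Then \eqref{divcurl} shows that $X^t$ is curl-free and $\Div X^t=g(t)\chi_{U_t}$. Since $X^t$ vanishes at infinity,
\[
X^t=g(t)\nabla N_{U_t}.
\]
Thus $\nabla N_{U_t}$ is linear in $U_t$. By Lemma \ref{lem:chord}, $U_t$ differs from an ellipsoid $E_t$ by a null set.

As $U_t$ is open, we have $\phi\le t<1$ outside $\overline{E_t}$. So $\mu$ has no mass there and $\phi$ is harmonic there. The function $\min\{\phi,t\}$ has finite Dirichlet integral, equals $t$ almost everywhere in $E_t$, is harmonic outside $\overline{E_t}$, and vanishes at infinity. Therefore
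\[
-\GD\min\{\phi,t\}=t\mu_{E_t}.
\]
The behavior at infinity shows that $t\mu_{E_t}$ and $\mu$ have the same mass.

Now let $t\uparrow1$ along a sequence of such values. Then $t\mu_{E_t}\to\mu$ in the sense of distributions. Write $E_t$ as the image of the unit ball under an affine map $T_t$. The ellipsoids decrease, so a subsequence of $T_t$ converges to an affine map $T$. Hence $\mu$ is a multiple of the image of the surface measure of $\Sbb^{d-1}$ under $T$. Since $\mu$ is not carried by a hyperplane, $T$ is invertible and maps the unit ball onto an ellipsoid $E$. By \eqref{equil}, $\mu=\mu_E$. \qed

\section{Proof of Theorem \ref{thm:Eshelby}}\label{sec:Eshelby}

We write $x=(x',x_3)\in\Rbb^2\times\Rbb$. The first lemma shows that the absence of rotation forces a mirror symmetry.

\begin{lemm}\label{lem:symmetry}
Suppose that $\p_1\p_3N=\p_2\p_3N=0$ in $\GO$. After a translation, the centroid of $\GO$ is the origin and the following assertions hold.
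\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are an open set $\omega\subset\Rbb^2$ and a positive function $f$ on $\omega$ such that
\[
\GO=\{(x',x_3)\;|\;x'\in\omega,\ |x_3|<f(x')\}.
\]
\item There is $a>0$ such that $\p_3N=ax_3$ on $\overline\GO$, and $\p_3N<ax_3$ at all points outside $\overline\GO$ with $x_3>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The function $\p_3N$ is harmonic in $\GO$ and locally depends only on $x_3$. Since $\GO$ is connected, $\p_3N=ax_3+c$ in $\GO$. Here
\[
a|\GO|=\int_\GO\p_3^2N\,dx=\int_{\Rbb^3}|\nabla\p_3N|^2dx>0,
\]
so we can make $c=0$ by a vertical translation.

By the divergence theorem, $\p_3N$ is the single layer potential with kernel $\GG$ and density $n_3$. The function
\[
\varrho=a-\p_3^2N
\]
vanishes in $\GO$, is harmonic outside $\overline\GO$, and tends to $a$ at infinity. By the jump relation, its exterior nontangential limit is $n_3^2$. The results quoted in Section \ref{sec:basic}, applied to the components of $\{|x|<R\}\setminus\overline\GO$ for large $R$, give $\varrho\ge0$. The function $\varrho$ does not vanish identically in the unbounded component of $\Rbb^3\setminus\overline\GO$. Nor does it in a bounded component $O$, because $|\int_{\p O}x_3n_3\,dS|=|O|>0$. Hence
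\beq\label{rhopos}
\varrho>0\quad\text{in }\Rbb^3\setminus\overline\GO .
\eeq

It follows that the $C^1$ function $W=N-\frac a2x_3^2$ is concave on every vertical line. Since $\p_3W=0$ on $\overline\GO$, we have
\[
W(x)\le h(x'):=\max_{s\in\Rbb}W(x',s),\qquad\text{with equality on }\overline\GO .
\]
Let $\chi=\chi_\GO$, and denote by an asterisk the composition with $(x',x_3)\mapsto(x',-x_3)$. Since $h$ depends only on $x'$,
\[
\int W(\chi-\chi^*)\,dx\ge\int h(\chi-\chi^*)\,dx=0 .
\]
By reflection, $\int W^*(\chi^*-\chi)\,dx\ge0$. Adding the two inequalities gives
\[
0\le\int(N-N^*)(\chi-\chi^*)\,dx=-\int|\nabla(N-N^*)|^2dx .
\]
Thus $\chi=\chi^*$ almost everywhere. A Lipschitz domain is the interior of its closure, so $\GO$ is symmetric with respect to the plane $x_3=0$.

Consequently $\p_3N(x',0)=0$, and for $x_3>0$,
\[
ax_3-\p_3N(x',x_3)=\int_0^{x_3}\varrho(x',s)\,ds .
\]
This holds for almost every $x'$. Together with \eqref{rhopos} and the concavity and continuity of $W$, it shows that the left-hand side is positive whenever the segment from $(x',0)$ to $(x',x_3)$ meets $\Rbb^3\setminus\overline\GO$. This proves (ii). It also shows that $\overline\GO$ contains the segment joining any of its points to the mirror image of that point. The interior $\GO$ inherits this property, which is (i). A horizontal translation places the centroid at the origin.
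\end{proof}

We now pass to $\Rbb^5=\Rbb^2\times\Rbb^3$, whose points are written $z=(x',y)$. In the situation of Lemma \ref{lem:symmetry}, let
\[
O=\{(x',y)\;|\;x'\in\omega,\ 0<|y|<f(x')\},
\]
so that $\overline O=\{(x',y)\;|\;(x',|y|)\in\overline\GO\}$. Define a measure $\mu$ supported in $\overline O$ by
\beq\label{defmu}
\int\zeta\,d\mu=\frac1a\int_\omega f(x')\int_{\Sbb^2}\zeta\big(x',f(x')\theta\big)\,d\theta\,dx' .
\eeq

\begin{lemm}\label{lem:lift}
The measure $\mu$ is an equilibrium measure in $\Rbb^5$ with centroid at the origin, and it is not carried by a hyperplane. For $y\ne0$, its potential and the field \eqref{defZ} are given by
\beq\label{lift}
\phi(x',y)=\frac{(\p_3N)(x',|y|)}{a|y|},\qquad Z=\nabla\Psi,\qquad\Psi(x',y)=\frac{2(\p_3H)(x',|y|)}{a|y|}.
\eeq
\end{lemm}

\begin{proof}
In $\Rbb^5$ we have $\GG(z)=1/(8\pi^2|z|^3)$, and $z\GG(z)$ is the gradient of $-1/(8\pi^2|z|)$. So $Z=\nabla\Psi$, where $\Psi$ is the convolution of the latter kernel with $\mu$. Let $s=|y|>0$, $r=|x'-\xi'|$, $f=f(\xi')$ and $R_\pm=(r^2+(s\pm f)^2)^{1/2}$. Then
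\begin{align*}
\int_{\Sbb^2}\frac{f\,d\theta}{(r^2+|y-f\theta|^2)^{3/2}}&=\frac{2\pi}s\Big(\frac1{R_-}-\frac1{R_+}\Big),\\
\int_{\Sbb^2}\frac{f\,d\theta}{(r^2+|y-f\theta|^2)^{1/2}}&=\frac{2\pi}s(R_+-R_-).
\end{align*}
On the other hand, integration along the vertical chords of $\GO$ gives
\[
\p_3N(x',s)=\frac1{4\pi}\int_\omega\Big(\frac1{R_-}-\frac1{R_+}\Big)d\xi',\qquad
\p_3H(x',s)=-\frac1{8\pi}\int_\omega(R_+-R_-)\,d\xi' .
\]
Comparing these formulas proves \eqref{lift}.

By Lemma \ref{lem:symmetry}(ii), $\phi\le1$ for $y\ne0$, and hence everywhere by lower semicontinuity. Moreover,
\beq\label{coincide}
\{\phi=1\}\setminus\{y=0\}=\overline O\setminus\{y=0\}.
\eeq
Since $\mu$ gives no mass to $\{y=0\}$, it satisfies \eqref{equil}. The assertions on the centroid and on hyperplanes follow from \eqref{defmu}.
\end{proof}

Suppose now that $u$ is a pure strain in $\GO$. We choose coordinates such that $B=\operatorname{diag}(b_1,b_2,b_3)$. Note that a Lipschitz domain which differs from an ellipsoid by a null set is that ellipsoid.

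\medskip
\noindent\textit{Proof when the eigenvalues are all equal or all distinct.} These are the known cases. If the eigenvalues are equal, then $\kappa<1$, and $u$ is a nonzero multiple of $\nabla N$ by \eqref{rep}. If they are distinct, then $\p_i\p_jN=0$ in $\GO$ for $i\ne j$ by \eqref{curl}. Since $\GD N=1$ in $\GO$, all third derivatives of $N$ vanish there. In either case $\nabla N$ is affine in $\GO$, and Lemma \ref{lem:chord} applies.

\medskip
It remains to consider $b_1=b_2\ne b_3$. By \eqref{curl}, Lemma \ref{lem:symmetry} applies, and \eqref{rep2} then gives \eqref{twocond}. Since $B$ is not exceptional, either $\Gg\ge1/2$ or $\Gg\le0$.

\medskip
\noindent\textit{Proof for $\Gg\ge1/2$.} The field $F=(\p_3N)e_3-\nabla(\p_3^2H-\Gg N)$ is affine in $\GO$. Differentiating the kernels of $N$ and $H$, we find that $F$ is the field of Lemma \ref{lem:chord} with
\[
w(\theta)=\Gg-\tfrac12+\tfrac32\theta_3^2 .
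\]
This weight is positive almost everywhere, so $\GO$ is an ellipsoid.

\medskip
\noindent\textit{Proof for $\Gg\le0$.} This is the main case. Let $h(x')=N(x',0)$, which is a $C^1$ function on $\Rbb^2$. By Lemma \ref{lem:symmetry},
\beq\label{Nform}
N=h(x')+\frac a2x_3^2\ \text{ in }\GO,\qquad \GD h=1-a\ \text{ in }\omega .
\eeq
The quadratic polynomial $\p_3^2H-\Gg N$ in \eqref{twocond} is even in $x_3$, and $\p_3H$ vanishes on the plane $x_3=0$. Integrating along vertical chords, we obtain
\[
\p_3H=x_3\big(\Gg h(x')+Q_0(x')+cx_3^2\big)\quad\text{in }\GO,
\]
where $Q_0$ is a polynomial of degree at most two and $c$ is a constant. By \eqref{lift} there is a polynomial $Q$ of degree at most two on $\Rbb^5$ such that
\beq\label{Zform}
Z=\frac{2\Gg}a\nabla h+\nabla Q\quad\text{in }O .
\eeq
Both sides are continuous, so \eqref{Zform} holds on $\supp\mu$. Since $\Div Z=2\phi=2$ in $O$, it follows from \eqref{Nform} that
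\beq\label{DeltaQ}
\GD Q=2-\frac{2\Gg}a(1-a).
\eeq

Let $J=\int_\GO x\otimes x\,dx$, and let $J'$ be its horizontal $2\times2$ block. By symmetry, both $J$ and $\Sigma$ are block diagonal with respect to the horizontal and vertical variables. By \eqref{defmu}, the projection of $\mu$ onto the $x'$-plane is $2\pi/a$ times the projection of $\chi_\GO\,dx$. In particular, the horizontal block of $\Sigma$ is $(2\pi/a)J'$. Using \eqref{Nform}, we get
\beq\label{hterm}
\int\jbk{\Sigma^{-1}z,\nabla h}d\mu=\int_\GO\jbk{(J')^{-1}x',\nabla h}dx=\Theta-a,
\qquad \Theta:=\int_\GO\jbk{J^{-1}x,\nabla N}dx .
\eeq
We insert \eqref{Zform} into \eqref{Zprop} and use \eqref{affine}, \eqref{DeltaQ} and \eqref{hterm}. The result is
\beq\label{key}
\Ical(\mu)=2\Big(\frac{2\Gg}a(\Theta-a)+\GD Q\Big)=4-\frac{4\Gg}a(1-\Theta).
\eeq

Lemma \ref{lem:chord} with $w=1$ gives $\Theta\le1$. Since $\Gg\le0$, it follows from \eqref{key} that $\Ical(\mu)\ge4$. By Theorem \ref{thm:ineq}, $\mu=\mu_E$ for an ellipsoid $E\subset\Rbb^5$. Then $\{\phi=1\}=\overline E$ by Proposition \ref{prop:ellipsoid}, and taking closures in \eqref{coincide} gives $\overline O=\overline E$. The set $\overline\GO$ is the section of $\overline O$ by the subspace $\{y_2=y_3=0\}$. Hence $\GO$ is an ellipsoid. \qed

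\medskip
\noindent\textit{Proof of Corollary \ref{cor:inhom}.} Let $E_1$ be the strain in $\GO$. The difference between the displacement and $E_0x$ is a pure strain in $\GO$. It solves \eqref{Lame} with the traceless eigenstress
\[
B=2(G-G_1)\Big(E_1-\frac{\tr E_1}3\operatorname{Id}\Big).
\]
If $B=0$, then this difference vanishes, and $E_0=E_1$ is a multiple of the identity, contrary to the assumption. So $B\neq0$. A traceless matrix is not exceptional, and Theorem \ref{thm:Eshelby} applies. \qed

\begin{rema}\label{rem:rotation}
Let $b_1=b_2\ne b_3$, and suppose only that the strain is constant in $\GO$. By \eqref{curl}, the vector $\beta=(\p_1\p_3N,\p_2\p_3N)$ is constant in $\GO$, and $u$ is a pure strain if and only if $\beta=0$. A reflection in a horizontal plane which preserves $\GO$ sends $\beta$ to $-\beta$. A rotation about a vertical line which preserves $\GO$ must leave $\beta$ fixed. Thus either symmetry implies $\beta=0$, and for such inclusions Theorem \ref{thm:Eshelby} needs no hypothesis on the rotation.
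\end{rema}

\section{Proof of Theorem \ref{thm:mobility}}\label{sec:mobility}

Let $\mu$ be the equilibrium measure of $\overline\GO$ and let $C=\Capa(\GO)$ be its mass. We place the centroid of $\mu$ at the origin. We have $\phi=1$ in $\GO$. The measure $\mu$ is not carried by a plane, since $\phi$ would then be harmonic and nonconstant on each side of that plane.

By \eqref{Kelvin}, $\tr\mathbf K=(3-\kappa)\GG/G$. Taking $\mathbf f=e_j\mu/C$ in \eqref{mobility} and summing over $j$, we obtain
\[
\tr M\le\frac{3-\kappa}{GC^2}\int\phi\,d\mu=\frac{3-\kappa}{GC},
\]
which is \eqref{Weinberger}. Equality holds if and only if each $e_j\mu/C$ is a minimizer. The quadratic form in \eqref{mobility} is nonnegative, so this happens if and only if each $\mathbf K*(e_j\mu)$ is constant in $\GO$.

Since $G\mathbf K=\GG\operatorname{Id}-\frac\kappa2\nabla(x\GG)$, we have
\[
G\,\mathbf K*(e_j\mu)=\phi\,e_j-\frac\kappa2\,\p_jZ .
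\]
Thus equality holds in \eqref{Weinberger} if and only if $Z$ is affine in $\GO$. This is the case for ellipsoids by Proposition \ref{prop:ellipsoid}.

Conversely, if $Z$ is affine in $\GO$, then $\Ical(\mu)=4$ by Lemma \ref{lem:criterion}. By Theorem \ref{thm:ineq}, $\mu=\mu_E$ for an ellipsoid $E$. Therefore
\[
\p E=\supp\mu\subset\overline\GO\subset\{\phi=1\}=\overline E .
\]
Since $\Rbb^3\setminus\overline\GO$ is connected, we conclude that $\GO=E$. \qed

\end{document}
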